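\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\usepackage{hyperref}

\begin{document}

\title[Miller spaces]{Miller spaces and the converse of the Sullivan conjecture}
\author{Claude}
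\date{Autonomous unpublished manuscript}


\begin{abstract}
The space of pointed maps from $B\Z/p$ to a finite-dimensional complex is
weakly contractible \cite{Miller}. A converse would say that every simply
connected space with this property is built from the spaces $B\Z/p$. We show
that the converse fails, and that no countable list of further examples repairs
it. Our counterexamples have finite type and are stably wedges of finite
complexes. We also determine how many cells are needed for a space with this
property from which all simply connected ones are built: the minimum is the
dominating number $\dd$.
\end{abstract}

\maketitle

\section{Introduction}

The Sullivan conjecture concerns maps from classifying spaces of finite groups
to finite-dimensional complexes. It was proved by H.~Miller \cite{Miller} in the
form that the space of pointed maps from $B\Z/p$ to such a complex is weakly
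contractible. J.~Strom \cite{Strom03} calls $X$ a \emph{Miller space} if
$\map_*(X,K)$ is weakly contractible for every nilpotent finite complex $K$.
Miller spaces are closed under homotopy colimits and under extensions by
fibrations, so Miller's theorem produces many of them. Among them are the
connected spaces with finitely many non-trivial homotopy groups, all finite,
and, by work of C.~A.~McGibbon \cite{McGibbon}, the connected infinite loop
spaces with finite homotopy groups.

These examples are all deduced from Miller's theorem. The converse problem asks
whether this is unavoidable. Is every simply connected Miller space annihilated
by nullification with respect to the spaces $B\Z/p$? If not, what has to be
added to them in order to generate all simply connected Miller spaces? We know
of no printed formulation of these questions, and of no earlier answer. In this
paper we answer both.

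The corresponding problem for the target is well understood. J.~Lannes and
L.~Schwartz \cite{LS} showed that, for a simply connected space $Y$ of finite
type, $\map_*(B\Z/p,Y)$ is weakly contractible precisely when the Steenrod
algebra acts locally finitely on $H^*(Y;\F_p)$. The closest earlier work on the
source is due to Strom \cite{Strom03,Strom12}, who proved that Miller spaces are
recognized by their maps to spheres. We use his theorems throughout.

Section~\ref{prelim} collects the definitions, the quoted results and a
compactness lemma. In Section~\ref{killing} we show that an essential map from a
finite torsion complex to an odd sphere can be made non-extendable by attaching
finitely many cells, of arbitrarily high dimension, along a stably trivial map.
Behind this is the observation of J.~Neisendorfer \cite{Neisendorfer}, extended
in \cite{McGibbon}, that passing to a connected cover loses no maps to finite
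complexes. The device of cutting such an infinite construction down to a finite
subcomplex comes from dimension theory, see the work of J.~Dydak and J.~Walsh
\cite{DW} and of M.~Levin \cite{Levin}.

In Section~\ref{null} we iterate this step, leaving long gaps between the
dimensions of the cells. Given any Miller space $W$ with fewer than $\dd$ cells,
for example any countable one, we obtain a non-contractible simply connected
Miller space $X$ of finite type such that $\map_*(W,X)$ is weakly contractible
(Theorem~\ref{thm:null}). This disproves the converse of the Sullivan
conjecture. Since $X$ is stably a wedge of finite complexes, it also shows that
the theorem of Lannes and Schwartz has no counterpart for the source: Miller
spaces cannot be recognized by their cohomology, nor by their stable homotopy
type. By varying the gaps we find continuum many Miller spaces of finite type
with weakly contractible mapping spaces between any two of them.

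In the last Section~\ref{universal} we show that the bound $\dd$ is exact
(Theorem~\ref{thm:universal}). The usual way to generate a class of acyclic
spaces is to take the wedge of all its small members, as in \cite{Bousfield}.
Here that would require a continuum of cells. We replace all the countable
Miller spaces obeying a given growth bound by a single countable one. A
predecessor is the universal acyclic space of A.~J.~Berrick and C.~Casacuberta
\cite{BC}, which is also a wedge indexed by sequences of integers. \\

Spaces, maps, homotopies and homotopy colimits are pointed, unless stated
otherwise. We write $\map_*(X,Y)$ for the Kan complex of pointed maps,
$\map(X,Y)$ for its unpointed version, and $\simeq$ for weak equivalence. A CW
complex has \emph{finite type} if it has finitely many cells in each dimension.
As usual, $QY=\Omega^\infty\Sigma^\infty Y$, and $M(\Z/q,n)=S^n\cup_q e^{n+1}$.

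\section{Preliminaries on Miller spaces}\label{prelim}

We begin with some terminology from \cite{Farjoun}. Let $W$ be a CW complex. A
connected space $Y$ is \emph{$W$-null} if $\map_*(W,Y)\simeq *$. A connected CW
complex $X$ is \emph{$W$-acyclic} if every $W$-null space is $X$-null;
equivalently, the nullification $P_WX$ is contractible. A space that is both
$W$-null and $W$-acyclic is contractible. The \emph{$W$-cellular} spaces form
the smallest class that contains $W$ and is closed under weak equivalences and
homotopy colimits. This class is closed under retracts, and for connected $W$ it
consists of $W$-acyclic spaces.

\begin{definition}
A CW complex $X$ is a \emph{Miller space} if $\map_*(X,K)\simeq *$ for every
nilpotent finite complex $K$. A Miller space $W$ is \emph{universal} if every
simply connected Miller space is $W$-acyclic.
\end{definition}

Suspensions and wedges of Miller spaces are Miller spaces. By \cite{Miller}, the
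countable complex $\bigvee_p B\Z/p$ is a Miller space. The converse of the
Sullivan conjecture is the assertion that it is universal.

\begin{theorem}[Strom]\label{thm:strom}
Let $X$ be a CW complex.
\begin{enumerate}
\item If $\map_*(X,S^n)\simeq *$ for all $n$, then $X$ is a Miller space.
\item If $X$ has finite type and $\map_*(X,S^{2j+1})\simeq *$ for all
sufficiently large $j$, then $\map_*(X,K)\simeq *$ for every simply connected
finite-dimensional CW complex~$K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is proved in \cite{Strom03}, and part (ii) is
\cite[Theorem~1]{Strom12}.
\end{proof}

If $X$ is simply connected, then the conclusion of (ii) holds for every
finite-dimensional CW complex $K$, because $K$ may be replaced by the universal
cover of its base component.

\begin{definition}
A \emph{torsion complex} is a simply connected finite CW complex whose reduced
integral homology is finite. A space or Kan complex \emph{has finite homotopy}
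if it has finitely many components and all its homotopy groups, at all base
points, are finite.
\end{definition}

A torsion complex has finite homotopy by Serre's theorem, and a finite product
of torsion complexes is a torsion complex. Let $A$ be a finite complex and $Z$ a
simply connected space. By induction over the Postnikov tower of $Z$, the
complex $\map_*(A,Z)$ has finite homotopy if all the groups
$\widetilde H^r(A;\pi_sZ)$ are finite. Hence $\map_*(A,\Omega^iZ)$ has finite
homotopy for all $i\geq 0$ in each of the following two cases:
\begin{itemize}
\item $Z$ has finite homotopy;
\item $A$ is a torsion complex and $Z=S^n$ with $n\geq 2$.
\end{itemize}

The next lemma is a form of Sullivan's compactness argument \cite{Sullivan}. We
need it for uncountable complexes, so we include a proof.

\begin{lemma}\label{lem:compact}
Let the CW complex $V$ be the union of a directed family $\mathcal A$ of
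subcomplexes. Let $Z$ be a space such that $\map_*(A,Z)$ has finite homotopy for
every $A\in\mathcal A$.
\begin{enumerate}
\item A map $V\to Z$ which is null-homotopic on every $A\in \mathcal A$ is
null-homotopic.
\item Every $A\in\mathcal A$ is contained in some $B\in\mathcal A$ with the
following property: a map $A\to Z$ which extends over $B$ also extends over $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(Y_\alpha)$ be an inverse system of non-empty Kan complexes with finite
homotopy, indexed by a directed set $I$. We claim that $\holim Y_\alpha$ is
non-empty. Choose an ultrafilter $\mathcal U$ on $I$ that contains all the sets
$\{\beta\mid\beta\geq\alpha\}$. For a Kan complex $Y$ put
\[ Y^{\mathcal U}=\colim_{S\in\mathcal U}\ \prod_{S}Y. \]
This is a Kan complex. Its set of components, and its homotopy groups at a
diagonal base point, are the ultrapowers of those of $Y$. Thus the diagonal maps
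$Y_\alpha\to Y_\alpha^{\mathcal U}$ are weak equivalences, and so is the induced
map of homotopy limits. Now choose arbitrary vertices $y_\beta\in Y_\beta$. The
images in $Y_\alpha$ of the $y_\beta$ with $\beta\geq\alpha$ define a vertex of
$Y_\alpha^{\mathcal U}$, and these vertices are strictly compatible as $\alpha$
varies. So $\lim Y^{\mathcal U}_\alpha$ is non-empty. It maps to
$\holim Y^{\mathcal U}_\alpha$, and the claim follows.

Since $\mathcal A$ is directed, we have
$\map_*(V,Z)\simeq\holim_{A\in\mathcal A}\map_*(A,Z)$. To prove (i) for a map
$f$, apply the claim to the spaces of paths from $f|_A$ to the constant map.

For (ii), let $\varphi\colon A\to Z$ be a map that does not extend over $V$. For
$B\supseteq A$ let $Y_B$ be the union of those components of $\map_*(B,Z)$ which
restrict to the component of $\varphi$. Then $\holim Y_B$ is empty, so some
$Y_B$ is empty by the claim. There are only finitely many homotopy classes
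$\varphi$, hence a single $B$ works for all of them.
\end{proof}

\begin{lemma}\label{lem:torsion}
Let $N\geq 1$, and let $Y$ be an $N$-connected space whose homotopy groups are
torsion groups. Then there is a weak equivalence $V\to Y$, where $V$ is a CW
complex with trivial $N$-skeleton which is a directed union of torsion
complexes.
\end{lemma}

\begin{proof}
Choose a wedge $V_0$ of Moore spaces $M(\Z/q,n)$ with $n>N$, and a map
$V_0\to Y$ which is onto on all homotopy groups. Suppose that $V_t\to Y$ has
been constructed, where $V_t$ has trivial $N$-skeleton and torsion reduced
homology, and hence torsion homotopy groups.

Let $x$ lie in the kernel of $\pi_nV_t\to\pi_nY$, with $n>N$. Extend $x$ to a
map $M(\Z/q,n)\to V_t$ for some $q$. The composite to $Y$ factors, up to
homotopy, through an element of $\pi_{n+1}Y$, of order $q'$ say. Precompose with
a map $M(\Z/qq',n)\to M(\Z/q,n)$ of degree $1$ on the bottom cell and $q'$ on
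the top cell. We obtain an extension of $x$ over a Moore space which is
null-homotopic in $Y$. Let $V_{t+1}$ be obtained by coning off one such cellular
extension for every $x$, and extend the map to $Y$ over the cones.

Then $V=\bigcup_t V_t\to Y$ is a weak equivalence. The subcomplexes made of
finitely many of the Moore spaces and cones are torsion complexes, and they form
a directed family with union $V$.
\end{proof}

\begin{lemma}\label{lem:rational}
The homotopy groups of a simply connected Miller space $X$ are torsion groups.
\end{lemma}

\begin{proof}
By adjunction $\map_*(S^1_\Q\wedge X,S^n)\simeq *$ for all $n$. The rational
suspension $S^1_\Q\wedge X$ is a wedge of rational spheres. If
$\widetilde H_j(X;\Q)\neq 0$, then $S^{j+1}_\Q$ occurs in this wedge, so
$[S^{n-1}_\Q,S^n]=0$ for all $n>j+1$. This is false, because that group contains
$\operatorname{Ext}(\Q,\Z)\neq 0$. Thus $\widetilde H_*(X;\Q)=0$.
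\end{proof}

Finally we recall a cardinal invariant, see \cite{Blass}.

\begin{definition}
The \emph{dominating number} $\dd$ is the least cardinality of a set $D$ of
functions $\N\to\N$ such that for every $f\colon\N\to\N$ there is a $g\in D$
with $f(k)\leq g(k)$ for all sufficiently large $k$.
\end{definition}

One has $\aleph_1\leq\dd\leq 2^{\aleph_0}$. By closing $D$ under finite
modifications, we may arrange that $f(k)\leq g(k)$ for all $k$, without changing
the cardinality of $D$.

\section{Killing maps into spheres}\label{killing}

The purpose of this section is to enlarge a torsion complex so that prescribed
essential maps to spheres no longer extend. The enlargement should be invisible
in low dimensions and should split stably. We use the Sullivan conjecture in the
following form.

\begin{theorem}[Miller, McGibbon]\label{thm:mcgibbon}
Let $E$ be a connected infinite loop space with finite homotopy, and let
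$j\geq 1$. Then $\map_*(E,S^{2j+1})\simeq *$.
\end{theorem}

\begin{proof}
Write $S=S^{2j+1}$. The completion $S^\wedge_p$ is $B\Z/p$-null by
\cite{Miller}. It is proved in \cite{McGibbon} that the $p$-completion of
$P_{B\Z/p}E$ is contractible for every connected infinite loop space $E$ with
torsion fundamental group. Hence $\map_*(E,S^\wedge_p)\simeq *$ for all $p$. The
homotopy fiber of $S\to\prod_pS^\wedge_p$ is $K(\widehat\Z/\Z,2j)$. It is
$E$-null, since $\widehat\Z/\Z$ is a rational vector space and
$\widetilde H_*(E;\Q)=0$.
\end{proof}

We also need Zabrodsky's lemma, see \cite[\S 9]{Miller} and
\cite[1.H]{Farjoun}: if $Y'\to Y$ is a map of connected CW complexes with
connected homotopy fiber $E$, and $Z$ is $E$-null, then
$\map_*(Y,Z)\to\map_*(Y',Z)$ is a weak equivalence.

\begin{lemma}\label{lem:cover}
Let $Y$ be a torsion complex, let $F$ be the homotopy fiber of $Y\to QY$, and
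let $F\langle N\rangle$ be the $N$-connected cover of $F$, where $N\geq 2$. Then
\[ \map_*(Y,S^{2j+1})\longrightarrow \map_*(F\langle N\rangle,S^{2j+1}) \]
is a weak equivalence for every $j\geq 1$.
\end{lemma}

\begin{proof}
The space $F$ has finite homotopy, and it is $2$-connected by the Freudenthal
suspension theorem. The homotopy fiber of $F\to Y$ is $\Omega QY$. For $m\geq 3$
the homotopy fiber of $F\langle m\rangle\to F\langle m-1\rangle$ is
$K(\pi_mF,m-1)$. All these fibers are connected infinite loop spaces with finite
homotopy. Now apply Theorem~\ref{thm:mcgibbon} and Zabrodsky's lemma.
\end{proof}

\begin{proposition}\label{prop:kill}
Let $Y$ be a torsion complex, and let $k\geq 1$ and $N\geq 2$. There is a
torsion complex $Y'=Y\cup_aCA$, with $A$ a finite complex, such that
\begin{enumerate}
\item the cells of $Y'$ outside $Y$ have dimension greater than $N$;
\item the map $a\colon A\to Y$ is stably null-homotopic;
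\item for $0\leq i\leq k$ and $1\leq j\leq k$, every map
$Y'\to\Omega^iS^{2j+1}$ is null-homotopic on~$Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V\to F\langle N\rangle$ be the weak equivalence of Lemma~\ref{lem:torsion},
with $F$ as in Lemma~\ref{lem:cover}. For $i$ and $j$ in the given range there
are only finitely many homotopy classes of essential maps
$\varphi\colon Y\to\Omega^iS^{2j+1}$. By Lemma~\ref{lem:cover} each of them
remains essential on $V$. By Lemma~\ref{lem:compact}(i) and directedness, there
is a torsion complex $A\subseteq V$ on which all of them are essential.

Let $a\colon A\to Y$ be a cellular approximation of the resulting map, and let
$Y'$ be its mapping cone. Then $Y'$ is a torsion complex. Property (i) holds
because $A$ has trivial $N$-skeleton. Property (ii) holds because $a$ factors
through $F$, so that the composite $A\to Y\to QY$ is null-homotopic. Finally, if
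$\varphi$ extends over $Y'$ then $\varphi a$ is null-homotopic, and so $\varphi$
is not essential. This is (iii).
\end{proof}

\section{Miller spaces which are null}\label{null}

Fix a torsion complex $L$. Let $\mathcal N$ be the set of strictly increasing
sequences of integers $\bn=(n_1,n_2,\dotsc)$ with $n_1\geq\max(2,\dim L)$. Fix
also, once and for all, one solution of Proposition~\ref{prop:kill} for each
triple $(Y,k,N)$ that arises below.

\begin{definition}\label{def:X}
For $\bn\in\mathcal N$ put $X_0(\bn)=L$. For $k\geq1$ let
\[ X_k(\bn)=X_{k-1}(\bn)\cup CA_k \]
be the complex that Proposition~\ref{prop:kill} assigns to the triple
$(X_{k-1}(\bn),k,n_k)$. Let $X(\bn)=\bigcup_kX_k(\bn)$.
\end{definition}

Two features of this definition will be used repeatedly. The complex $X_k(\bn)$
depends only on $n_1,\dotsc,n_k$, and it contains the $n_{k+1}$-skeleton of
$X(\bn)$.

\begin{proposition}\label{prop:X}
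For every $\bn\in\mathcal N$ the complex $X=X(\bn)$ is simply connected, has
finite type and has finite homotopy. Moreover,
\begin{enumerate}
\item $\map_*(X,K)\simeq *$ for every finite-dimensional CW complex $K$;
\item $\Sigma^\infty X\simeq\Sigma^\infty\bigl(L\vee\bigvee_{k\geq1}\Sigma
A_k\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion holds because every skeleton of $X$ lies in one of the
torsion complexes $X_k=X_k(\bn)$.

By Proposition~\ref{prop:kill}(iii), the restriction map
\[ \pi_i\map_*(X_k,S^{2j+1})\longrightarrow\pi_i\map_*(X_{k-1},S^{2j+1}) \]
is trivial as soon as $k\geq\max(i,j)$. The Milnor sequence
\cite[IX.3.1]{BK} gives $\map_*(X,S^{2j+1})\simeq *$ for all $j\geq 1$. Now (i)
follows from Theorem~\ref{thm:strom}(ii) and the comment after it.

By Proposition~\ref{prop:kill}(ii), each quotient map $X_k\to\Sigma A_k$ has a
stable section. These sections, together with the inclusion of $L$, give the
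equivalence in~(ii).
\end{proof}

So $X(\bn)$ is a Miller space however fast $\bn$ grows. On the other hand, if
$\bn$ grows fast, then $X(\bn)$ agrees with a finite complex through a long
range of dimensions. The next lemma turns this into a statement about maps into
$X(\bn)$.

\begin{lemma}\label{lem:gap}
Let $W$ be a CW complex and $\bn\in\mathcal N$. Suppose that for every finite
subcomplex $A\subseteq W$ and every $i\geq 0$ there are an integer $k\geq1$ and
a finite subcomplex $B\supseteq A$ such that
\begin{enumerate}
\item every map $\Sigma^iB\to X_k(\bn)$ is null-homotopic on $\Sigma^iA$;
\item $i+\dim B\leq n_{k+1}$.
\end{enumerate}
Then $X(\bn)$ is $W$-null.
\end{lemma}

\begin{proof}
Let $f\colon\Sigma^iW\to X(\bn)$ be a cellular map, and let $A$, $B$ and $k$ be
as in the statement. By (ii) the map $f$ sends $\Sigma^iB$ into $X_k(\bn)$. By
(i) it is null-homotopic on $\Sigma^iA$. This holds for every finite $A$, and
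$X(\bn)$ has finite homotopy. Hence $f$ is null-homotopic, by
Lemma~\ref{lem:compact}(i) with $Z=\Omega^iX(\bn)$.
\end{proof}

\begin{remark}\label{rem:B}
If $W$ is a Miller space, then for any given $A$, $i$ and $k$ there is a finite
$B\supseteq A$ satisfying condition (i). Indeed, $X_k(\bn)$ is a torsion
complex, so Lemma~\ref{lem:compact}(ii) applies to $Z=\Omega^iX_k(\bn)$, and
every map $W\to Z$ is null-homotopic. Only condition (ii) remains to be
arranged.
\end{remark}

\begin{theorem}\label{thm:null}
Let $W$ be a Miller space with fewer than $\dd$ cells, and let $L$ be a torsion
complex. There is a simply connected CW complex $X$ of finite type, having $L$
as a skeleton, such that
\begin{enumerate}
\item $\map_*(X,K)\simeq *$ for every finite-dimensional CW complex $K$;
\item $\map_*(W,X)\simeq *$;
\item $X$ is stably equivalent to a wedge of finite complexes, one of which is
$L$.
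\end{enumerate}
In particular, $W$ is not universal.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:X}, we have to find $\bn\in\mathcal N$
satisfying the hypothesis of Lemma~\ref{lem:gap}.

Fix a finite subcomplex $A\subseteq W$ and $i\geq 0$. For each of the complexes
$X_k(\bn)$ with $k\geq 1$, choose a subcomplex $B$ as in Remark~\ref{rem:B}.
For given $n$ there are only finitely many initial segments $n_1<\dotsb<n_k$
with $n_k\leq n$. Hence there is an increasing function
$f=f_{A,i}\colon\N\to\N$, with $f(n)>n$, such that
\[ i+\dim B\leq f(n_k) \]
for the subcomplex $B$ chosen for $X_k(\bn)$, for all $\bn$ and all $k\geq1$.
Put $g_{A,i}(k)=f^k(k)$, where $f^k$ is the $k$-fold iterate of $f$.

Since $\dd$ is uncountable, there are fewer than $\dd$ pairs $(A,i)$. So there
is a function which exceeds each $g_{A,i}$ at infinitely many arguments. After
enlarging it, we may assume that it is a sequence $\bn\in\mathcal N$.

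Suppose that the hypothesis of Lemma~\ref{lem:gap} fails for this $\bn$ and some
pair $(A,i)$. Then $n_{k+1}<f(n_k)$ for all $k\geq 1$, where $f=f_{A,i}$.
Therefore
\[ n_k\leq f^k(n_1)\leq f^k(k)=g_{A,i}(k)\qquad\text{for all }k\geq n_1, \]
which contradicts the choice of $\bn$. Thus $X=X(\bn)$ has the required
properties.

If $L$ is not contractible, then neither is $X$, by (iii). Being $W$-null, the
simply connected Miller space $X$ is then not $W$-acyclic.
\end{proof}

\begin{corollary}\label{cor:converse}
The converse of the Sullivan conjecture is false. For every prime $p$ there is a
simply connected Miller space $X$ of finite type which is $B\Z/\ell$-null for
all primes $\ell$ and has $\widetilde H^*(X;\F_p)\neq 0$.
\end{corollary}

\begin{proof}
Take $W=\bigvee_\ell B\Z/\ell$ and $L=M(\Z/p,2)$ in Theorem~\ref{thm:null}.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Completing at $p$ does not save the converse. For $X$ as in
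Corollary~\ref{cor:converse}, Neisendorfer's localization
$(P_{B\Z/p}X)^\wedge_p=X^\wedge_p$ is not contractible.
\item The spaces $Y$ with $\map_*(X,Y)\simeq *$ are closed under homotopy limits
and under extensions by fibrations. They include all finite-dimensional
complexes, but not $X$. So the simply connected targets of finite type for which
Miller's theorem holds cannot all be obtained from finite-dimensional complexes
by these operations.
\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:cohomology}
There are two simply connected complexes of finite type which are stably
equivalent and have isomorphic mod $p$ cohomology as unstable algebras for all
$p$, such that exactly one of them is a Miller space.
\end{corollary}

\begin{proof}
Let $L$ be non-contractible and consider $\Sigma X(\bn)$ and
$\Sigma\bigl(L\vee\bigvee_k\Sigma A_k\bigr)$. They are stably equivalent by
Proposition~\ref{prop:X}(ii), and both have trivial cup products. The first is a
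Miller space. The second retracts onto $\Sigma L$.
\end{proof}

We can also compare the spaces $X(\bn)$ with each other.

\begin{theorem}\label{thm:orthogonal}
There is a family of $2^{\aleph_0}$ non-contractible simply connected Miller
spaces of finite type such that $\map_*(X,X')\simeq *$ for any two distinct
members $X$ and $X'$.
\end{theorem}

\begin{proof}
Let $L$ be non-contractible. With the product topology, $\mathcal N$ is a Polish
space without isolated points. For $i,j\geq 0$ let $U_{i,j}$ be the set of pairs
$(\bm,\bn)\in\mathcal N\times\mathcal N$ for which there are $l\geq j$ and
$k\geq1$ such that $A=X_j(\bm)$ and $B=X_l(\bm)$ satisfy conditions (i) and (ii)
of Lemma~\ref{lem:gap}. For given $l$ and $k$ these conditions involve only
finitely many terms of $\bm$ and $\bn$, so $U_{i,j}$ is open.

It is also dense. Given $(\bm,\bn)$ and $k$, Remark~\ref{rem:B} applied to
$W=X(\bm)$ provides an $l$ satisfying (i). Then (ii) is achieved by increasing
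the terms of $\bn$ after $n_k$, and $k$ may be taken arbitrarily large.

Thus $R=\bigcap_{i,j}U_{i,j}$ is comeager. By Mycielski's theorem
\cite[19.1]{Kechris} there is a Cantor set $C\subseteq\mathcal N$ such that
$(\bm,\bn)\in R$ for all distinct $\bm,\bn\in C$. Every finite subcomplex of
$X(\bm)$ lies in some $X_j(\bm)$, so Lemma~\ref{lem:gap} shows that $X(\bn)$ is
$X(\bm)$-null for such a pair.
\end{proof}

\section{A universal Miller space}\label{universal}

It remains to show that $\dd$ cells suffice. We first express the Miller
property by a condition on consecutive stages of a filtration.

There are countably many homotopy types of torsion complexes, and countably many
homotopy classes of maps between them. Choose a representative of each homotopy
type, and a cellular representative of each homotopy class of maps between the
chosen complexes. Number the chosen maps. Further, let $(T_j,Z_j)$, $j\geq 1$,
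be a list of all pairs in which $T_j$ is one of the chosen complexes and
$Z_j=\Omega^iS^n$ for some $i\geq 0$ and $n\geq 2$.

\begin{definition}\label{def:good}
A map $\iota\colon A\to B$ of torsion complexes is \emph{$k$-good} if, for every
$j\leq k$ and every map $f\colon T_j\times B\to Z_j$, the two maps
\[ f\circ(1\times\iota),\quad f\circ(1\times *)\colon\ T_j\times A\longrightarrow Z_j \]
are homotopic. Here $*\colon A\to B$ is the constant map. A \emph{good sequence}
is a sequence of torsion complexes
\[ *=A_0\xrightarrow{\ \iota_1\ }A_1\xrightarrow{\ \iota_2\ }A_2\longrightarrow\dotsb \]
in which $\iota_k$ is $k$-good for every $k$.
\end{definition}

The condition does not change if $\iota$ is replaced by a homotopic map, or if
$A$, $B$ or $T_j$ is replaced by a homotopy equivalent complex. If $\iota$ is
$k$-good, then so is its composite with any map of torsion complexes $B\to B'$.

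\begin{lemma}\label{lem:good}
Every simply connected Miller space $X$ is weakly equivalent to a directed union
of subcomplexes, each of which is the union of a good sequence of inclusions.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:rational} and~\ref{lem:torsion} we may assume that $X$ is the
union of a directed family $\mathcal A$ of torsion complexes. We claim that for
every $A\in\mathcal A$ and every $k$ there is a $k$-good inclusion
$A\subseteq B$ with $B\in\mathcal A$. By directedness it suffices to treat one
pair $(T,Z)=(T_j,Z_j)$.

All components of $Z$ are homotopy equivalent and $X$-null. So evaluation at the
base point is a weak equivalence $\map(X,Z)\to Z$. By adjunction, restriction
$\map_*(T\times X,Z)\to\map_*(T,Z)$ is a weak equivalence. Hence every map
$f'\colon T\times X\to Z$ is homotopic to $f'\circ(1\times *)$. Apply
Lemma~\ref{lem:compact}(ii) to $T\times X$ and its torsion subcomplexes
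$T\times B$ with $B\in\mathcal A$. We obtain a $B\supseteq A$ such that every
$f\colon T\times B\to Z$ agrees on $T\times A$ with some map
$f'\colon T\times X\to Z$. This proves the claim.

It follows that any countably many members of $\mathcal A$ lie in the union of a
good sequence whose terms after $A_0$ belong to $\mathcal A$. At the $k$-th step
choose a $k$-good inclusion, and enlarge its target so that it contains the
$k$-th given member. Therefore the unions of such good sequences form a directed
family covering $X$.
\end{proof}

Call a good sequence \emph{standard} if it consists of chosen complexes and
chosen maps. Every good sequence has the same homotopy colimit as a standard
one. A standard sequence is \emph{bounded by} $g\colon\N\to\N$ if the number of
$\iota_k$ is at most $g(k)$ for all $k$. There may be uncountably many sequences
bounded by $g$, but they are the branches of a finitely branching tree. We
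combine them by taking products over the levels of this tree, in the manner of a
Boolean product in algebra.

\begin{definition}\label{def:Wg}
Let $S_k$ be the finite set of initial segments $s=(\iota_1,\dotsc,\iota_k)$ of
standard good sequences bounded by $g$. Write $\iota_s$ for the last map of $s$
and $A_s$ for its target; for the empty segment, $A_s=*$. Put
\[ P_k=\prod_{s\in S_k}A_s. \]
The structure map $P_{k-1}\to P_k$ has as its $s$-coordinate the projection to
$A_{s'}$ followed by $\iota_s$, where $s'\in S_{k-1}$ is obtained from $s$ by
omitting the last map. Let $W_g$ be the mapping telescope of
$P_0\to P_1\to\dotsb$.
\end{definition}

Each $P_k$ is a torsion complex, so $W_g$ is a simply connected countable
complex.

\begin{proposition}\label{prop:Wg-miller}
The complex $W_g$ is a Miller space.
\end{proposition}

\begin{proof}
Fix $k$ and $Z=\Omega^iS^n$ with $n\geq 2$. Choose $j$ such that $T_j\simeq P_k$
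and $Z_j=Z$, and let $l>\max(j,k)$. We show that $fu$ is null-homotopic for
every map $f\colon P_l\to Z$, where $u\colon P_k\to P_l$ is the composite of the
structure maps.

Write $S_l=\{s_1,\dotsc,s_r\}$. For $0\leq t\leq r$ let $u_t\colon P_k\to P_l$
be the map which agrees with $u$ in the coordinates $s_1,\dotsc,s_t$ and is
constant in the others. Then $u_0$ is constant and $u_r=u$. So it suffices to
prove that $fu_t$ is homotopic to $fu_{t-1}$.

Put $s=s_t$. Define $h\colon P_k\times A_s\to Z$ by letting $h(x,b)$ be the
value of $f$ at the point obtained from $u_{t-1}(x)$ by replacing its
$s$-coordinate with $b$. The $s$-coordinate of $u$ has the form $\iota_s c$ for
a map $c\colon P_k\to A_{s'}$. Thus
\[ fu_t(x)=h\bigl(x,\iota_sc(x)\bigr)\qquad\text{and}\qquad fu_{t-1}(x)=h(x,*). \]
Since $\iota_s$ is $l$-good and $j\leq l$, the maps $h\circ(1\times\iota_s)$ and
$h\circ(1\times *)$ are homotopic. Precomposing with
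$(1,c)\colon P_k\to P_k\times A_{s'}$ gives the required homotopy.

Hence the towers $\{\pi_i\map_*(P_k,S^n)\}_k$ are pro-trivial, and the Milnor
sequence gives $\map_*(W_g,S^n)\simeq *$ for $n\geq 2$. The same holds for
$n<2$, because $W_g$ is simply connected. Now apply
Theorem~\ref{thm:strom}(i).
\end{proof}

\begin{proposition}\label{prop:Wg-cellular}
The homotopy colimit of a standard good sequence bounded by $g$ is
$W_g$-cellular.
\end{proposition}

\begin{proof}
Let $A_0\to A_1\to\dotsb$ be the sequence. For $k,l\geq 0$ let $P_{k,l}$ be the
product of the $A_s$ over those $s\in S_l$ whose first $\min(k,l)$ maps are the
ones of the given sequence. The projections $P_{k,l}\to P_{k+1,l}$ and the maps
$P_{k,l}\to P_{k,l+1}$ defined as in~\ref{def:Wg} form a strictly commutative
diagram indexed by $\N\times\N$.

For $k\geq l$ we have $P_{k,l}=A_l$. Interchanging homotopy colimits, we get
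\[ \hocolim_l A_l\simeq\hocolim_k\ \hocolim_l P_{k,l}. \]
For $l\geq k$ include $P_{k,l}$ into $P_l$ by putting the base point in the
remaining coordinates. These inclusions commute with the structure maps, and
they are sections of the projections $P_l\to P_{k,l}$. Thus each
$\hocolim_lP_{k,l}$ is a retract of $W_g$, hence $W_g$-cellular. The result
follows.
\end{proof}

\begin{theorem}\label{thm:universal}
The least number of cells of a universal Miller space is $\dd$. Moreover, there
is a simply connected Miller space $W$ with $\dd$ cells such that the following
are equivalent for a simply connected CW complex $X$:
\begin{enumerate}
\item $X$ is a Miller space;
\item $X$ is $W$-cellular;
\item $X$ is $W$-acyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $D$ be a set of $\dd$ functions such that every function $\N\to\N$ is
bounded everywhere by a member of $D$, and put $W=\bigvee_{g\in D}W_g$. This
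complex is simply connected and has at most $\dd$ cells. It is a Miller space by
Proposition~\ref{prop:Wg-miller}.

Every standard good sequence is bounded by some $g\in D$, and $W_g$ is a retract
of $W$. By Proposition~\ref{prop:Wg-cellular}, the homotopy colimit of every
good sequence is therefore $W$-cellular. A directed union of subcomplexes is
their homotopy colimit, so Lemma~\ref{lem:good} shows that (i) implies (ii).
Cellular spaces are acyclic, so (ii) implies (iii). Finally (iii) implies (i),
because nilpotent finite complexes are $W$-null.

Thus $W$ is universal. By Theorem~\ref{thm:null}, no Miller space with fewer
than $\dd$ cells is universal.
\end{proof}

\begin{remark}
The continuum hypothesis implies $\dd=\aleph_1$, while Martin's axiom implies
$\dd=2^{\aleph_0}$, see \cite{Blass}. Thus ZFC proves that universal Miller
spaces exist and that none of them is countable. If ZFC is consistent, it does
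not decide whether there is one with $\aleph_1$ cells.
\end{remark}

\end{document}
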